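# A Short Proof of the Direct-Sum Theorem for Wilber's Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the direct-sum theorem of Jiang, Lecomte, Weinstein and Yingchareonthawornchai [ISAAC'24] for Wilber's lower bounds in the binary search tree (BST) model: when access sequences are composed, the *Alternation* bound is subadditive and the *Funnel* bound is superadditive. The original proof of subadditivity decomposes the reference tree and sorts its alternations into four types. Ours is a single induction with two cases, and it constructs no trees. The hardness amplification theorem of the same paper follows in a few lines.

Jiang et al. prove subadditivity for sequences of equal length, but announce it without this assumption. Our inequality applies to all lengths, and its error is linear whenever the longest sequence is within a constant factor of the average. We also show that some assumption is necessary: without one, the error on $m$ accesses can be $\Omega(m\log\log m)$.

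## 1 Introduction

A direct-sum theorem compares the complexity of a composed object with the total complexity of its parts. It is most useful when its leading constants equal one, because it can then be applied many times to turn a small hard instance into a large one.

This paper concerns such theorems in the BST model. Let $\mathsf{OPT}(X)$ be the least cost at which an offline BST can serve an access sequence $X\in[n]^m$. The *dynamic optimality* conjecture of Sleator and Tarjan [ST85] asks for an online BST of cost $O(\mathsf{OPT}(X))$. Tango trees [DHIP07] come within a factor $O(\log\log n)$, and their analysis rests on a lower bound of Wilber [Wil89].

**The Alternation and Funnel Bounds.** Both of Wilber's bounds count switches between left and right. The Alternation bound $\mathsf{Alt}(X)$ routes the accesses through a static reference tree and counts the changes of direction at every node, for the tree that maximizes this count. The Funnel bound $\mathsf{Funnel}(X)$ lists, for each access, the earlier accesses that are visible from it, and counts how often this list changes sides.

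**Composition and Earlier Direct-Sum Results.** Following Chalermsook et al. [CGK+16], take sequences $X^{(1)},\dots,X^{(\ell)}$ on consecutive ranges of keys, and interleave them in the order given by a *template* $\widetilde X\in[\ell]^m$. The result is the composed sequence $X=\widetilde X(X^{(1)},\dots,X^{(\ell)})$. Chalermsook, Chuzhoy and Saranurak [CCS23] showed that

$$\mathsf{Alt}(X)\le 4\,\mathsf{Alt}(\widetilde X)+8\sum_j\mathsf{Alt}(X^{(j)})+O(m).$$

Jiang, Lecomte, Weinstein and Yingchareonthawornchai [JLWY24] reduced both constants to one when the $X^{(j)}$ have equal length, and proved the reverse inequality for $\mathsf{Funnel}$. Theirs is the simplest earlier proof that we know. From a reference tree for $X$, it builds trees for the $X^{(j)}$ and for $\widetilde X$ by two recursive procedures, and establishes their ancestor relations. It then classifies the alternations into four types, two of which need separate charging arguments.

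### 1.1 Our Results

We prove the direct-sum theorem with explicit error terms.

**Theorem 1 (Direct-Sum Theorem).** *Let $X=\widetilde X(X^{(1)},\dots,X^{(\ell)})$ have length $m$, and let $M=\max_j|X^{(j)}|$. Then*

- (a) $\mathsf{Alt}(X)\le\mathsf{Alt}(\widetilde X)+\sum_j\mathsf{Alt}(X^{(j)})+2m+6\ell M$, *and*
- (b) $\mathsf{Funnel}(X)\ge\mathsf{Funnel}(\widetilde X)+\sum_j\mathsf{Funnel}(X^{(j)})$.

*In particular, if the $X^{(j)}$ have equal length, then the error in (a) is $8m$.*

Part (a) is the harder half, and the one that we simplify. The new ingredient is an induction hypothesis that leaves the two outermost ranges out of the template. With it, the proof needs only the recurrence that defines $\mathsf{Alt}$ and the fact that deleting a letter from a string removes at most two switches. For part (b), we write out the short pictorial argument of [JLWY24].

**The Assumption on the Lengths.** Theorem 1 of [JLWY24] states (a) with error $O(m)$ and no assumption on the lengths. The theorem in their Section 3 that establishes it assumes equal lengths, which a footnote describes as a simplification. Theorem 1 above contains that result in full. We do not prove the unrestricted statement, because it is false.

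**Theorem 2 (Unequal Lengths).** *There are arbitrarily long composed sequences $X=\widetilde X(X^{(1)},\dots,X^{(\ell)})$ with*

$$\mathsf{Alt}(X)\ge\mathsf{Alt}(\widetilde X)+\sum_j\mathsf{Alt}(X^{(j)})+\Omega(|X|\log\log|X|).$$

Theorem 2 is not used in the proof of Theorem 1. It does not affect the applications in [JLWY24], which compose sequences of equal length.

**Hardness Amplification.** Write $\overline{\mathsf{Alt}}(X)=\mathsf{Alt}(X)/|X|$ and $\overline{\mathsf{Funnel}}(X)=\mathsf{Funnel}(X)/|X|$. Starting, as Jiang et al. do, from the separation of Lecomte and Weinstein [LW20], we recover the theorem behind their results on the optimality of Tango trees.

**Theorem 3 (Hardness Amplification [JLWY24]).** *There is a constant $K$ such that, for every $n=2^{2^r}$ and every power of two $R\le(\log n)/K$, some sequence $Z$ over $[n]$ of length $\mathrm{poly}(n)$ satisfies*

$$\overline{\mathsf{Alt}}(Z)\le O(R)\qquad\text{and}\qquad\overline{\mathsf{Funnel}}(Z)\ge\Omega\Big(R\log\frac{\log n}{R}\Big).$$

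### 1.2 Further Related Work

The Alternation bound was separated from $\mathsf{OPT}$ independently in [LW20] and [CCS23]. Cao, Qi and Wang [CQW26] recently showed that the Funnel bound is not tight either, using another kind of composition. On the algorithmic side, recent preprints give sublogarithmic competitive ratios for splay trees [CHH+26] and for Greedy [GPSW26].

### 1.3 Paper Organization

Section 2 contains the definitions. We prove Theorem 1(a) in Section 3, Theorem 3 in Section 4, and Theorem 1(b) in Section 5. The counterexample of Theorem 2 is in Appendix A.

## 2 Preliminaries

We use the definitions of [JLWY24], phrased for sequences instead of point sets. An *access sequence* $Y$ is a finite sequence of real keys, possibly with repetitions. For a real $b$, let $Y_{<b}$ and $Y_{>b}$ be the subsequences of accesses to keys below and above $b$. Logarithms are to base 2.

**Definition 4 (switches).** A *switch* in a string over $\{\mathtt L,\mathtt R\}$ is a pair of adjacent, different letters. The *string of $Y$ at $b$* is obtained by writing $\mathtt L$ for each access below $b$, writing $\mathtt R$ for each access above $b$, and skipping the accesses to $b$. Its number of switches is $\mathrm{sw}_b(Y)$.

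**Fact 5.** *Deleting a letter from a string lowers its number of switches by $0$, $1$ or $2$.*

**Definition 6 (Alternation bound).** Let $\mathcal T$ be a BST on the keys accessed by $Y$, with root $b$ and subtrees $\mathcal T_{\mathtt L},\mathcal T_{\mathtt R}$. Set

$$\mathsf{Alt}_{\mathcal T}(Y)=\mathrm{sw}_b(Y)+\mathsf{Alt}_{\mathcal T_{\mathtt L}}(Y_{<b})+\mathsf{Alt}_{\mathcal T_{\mathtt R}}(Y_{>b}),$$

where the empty tree contributes $0$. Then $\mathsf{Alt}(Y)=\max_{\mathcal T}\mathsf{Alt}_{\mathcal T}(Y)$.

The two subtrees can be chosen independently, so every key $b$ of $Y$ satisfies

$$\mathsf{Alt}(Y)\ \ge\ \mathrm{sw}_b(Y)+\mathsf{Alt}(Y_{<b})+\mathsf{Alt}(Y_{>b}),\tag{1}$$

with equality when $b$ is the root of an optimal tree.

**Definition 7 (Funnel bound).** A time $s<t$ is *visible from $t$ in $Y$* if $Y_s\ne Y_t$ and no time $u$ with $s<u<t$ has $Y_u$ in the closed interval between $Y_s$ and $Y_t$. The *funnel string* of $t$ lists the visible times in increasing order, writing $\mathtt L$ if $Y_s<Y_t$ and $\mathtt R$ otherwise. Then $\mathsf{Funnel}(Y)$ is the total number of switches in the funnel strings of all times $t$.

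**Definition 8 (composed sequence [CGK+16]).** Let $S_1<\dots<S_\ell$ be intervals, called *blocks*, that partition the real line. For any sequence $Y$, let $Y^{(j)}$ be its subsequence of accesses to $S_j$, which may be empty. The *template* of $X$ is the sequence $\widetilde X$ defined by $X_t\in S_{\widetilde X_t}$, and we write $X=\widetilde X(X^{(1)},\dots,X^{(\ell)})$.

This covers every composition, since consecutive finite sets of keys can be enlarged to such intervals.

## 3 Subadditivity of the Alternation Bound

This section proves Theorem 1(a).

**Proof plan.** We split the sequence at the root of an optimal tree and recurse. The sequences that arise consist of whole blocks, with a partial block at either end, and we keep only the whole blocks in the template. A root in an end block cuts off a part of that block, on which there is nothing left to prove. A root in any other block also splits the template.

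Fix $X$, and add two empty blocks $S_0$ and $S_{\ell+1}$. For $0\le i<k\le\ell+1$, an *$(i,k)$-piece* is a subsequence of $X$ consisting of all accesses to $S_{i+1},\dots,S_{k-1}$ and any subset of the accesses to $S_i$ and $S_k$. Let $\widetilde X_{(i,k)}$ be the subsequence of $\widetilde X$ formed by the entries strictly between $i$ and $k$. Finally, let

$$\Delta(Y)=\mathsf{Alt}(Y)-\sum_j\mathsf{Alt}(Y^{(j)}).$$

Note that $\Delta(Y)=0$ if $Y$ lies within one block.

**Lemma 9.** *Every $(i,k)$-piece $Y$ satisfies*

$$\Delta(Y)\le\mathsf{Alt}(\widetilde X_{(i,k)})+2|Y|+6M(k-i-1).$$

*Proof.* We use induction on $|Y|$. If $Y$ lies within one block, then $\Delta(Y)=0$ and we are done. Otherwise choose $b$ with equality in (1), let $S_j$ be its block, and put $L=Y_{<b}$ and $R=Y_{>b}$. Both are shorter than $Y$.

Every block other than $S_j$ lies entirely on one side of $b$. For $S_j$ itself, (1) gives $\mathsf{Alt}(Y^{(j)})\ge\mathsf{Alt}(L^{(j)})+\mathsf{Alt}(R^{(j)})$. Hence

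$$\Delta(Y)\le\mathrm{sw}_b(Y)+\Delta(L)+\Delta(R).\tag{2}$$

*Case 1: $j\in\{i,k\}$.* By symmetry, let $j=i$. Then $L$ lies within $S_i$, so $\Delta(L)=0$. Deleting the letters $\mathtt L$ removes all switches, so $\mathrm{sw}_b(Y)\le2|L|$ by Fact 5. Thus $\Delta(Y)\le2|L|+\Delta(R)$. Since $R$ is again an $(i,k)$-piece and $|L|+|R|\le|Y|$, the induction hypothesis gives the claim.

*Case 2: $i<j<k$.* In the string of $Y$ at $b$, delete the at most $3M$ letters that come from $S_i$, $S_j$ and $S_k$. What remains is the string of $\widetilde X_{(i,k)}$ at $j$. By Fact 5,

$$\mathrm{sw}_b(Y)\le\mathrm{sw}_j(\widetilde X_{(i,k)})+6M.$$

Now $L$ is an $(i,j)$-piece and $R$ is a $(j,k)$-piece, and $1+(j-i-1)+(k-j-1)=k-i-1$. So (2) and the induction hypothesis give

$$\Delta(Y)\le\Big[\mathrm{sw}_j(\widetilde X_{(i,k)})+\mathsf{Alt}(\widetilde X_{(i,j)})+\mathsf{Alt}(\widetilde X_{(j,k)})\Big]+2|Y|+6M(k-i-1).$$

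The bracket is at most $\mathsf{Alt}(\widetilde X_{(i,k)})$, by (1) applied at the key $j$. ∎

*Proof of Theorem 1(a).* Apply Lemma 9 to the $(0,\ell+1)$-piece $X$. ∎

**Remark 10 (keys at the leaves).** In [LW20], and in an illustration in [JLWY24], reference trees store the keys at their leaves. That is, the root $b$ in Definition 6 lies strictly between two consecutive keys, and the recursion stops at a single key. Call this variant $\mathsf{Alt}^{\mathrm{leaf}}$.

For this variant, (1) holds for *every* real $b$. This is immediate if $b$ is not a key. If $b$ is a key, split just below $b$ and then just above it, and use Fact 5. The proof of Lemma 9 therefore applies to $\mathsf{Alt}^{\mathrm{leaf}}$ unchanged. The same observation gives $\mathsf{Alt}\le\mathsf{Alt}^{\mathrm{leaf}}$, by induction on the length.

## 4 Amplifying the Separation between Wilber's Bounds

We derive Theorem 3 from Theorem 1 and the following separation. It is the only external result in this paper, and it is also the starting point in [JLWY24].

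**Theorem 11 ([LW20, Theorem 2], in the form given in [JLWY24, Section 4.1]).** *There is a constant $c$ such that, for every sufficiently large $q$ of the form $2^{2^s}$, some sequence $Y\in[q]^\mu$ with $\mu\le q^c$ accesses each key at most $c\mu/q$ times and satisfies*

$$\overline{\mathsf{Alt}}(Y)\le c\qquad\text{and}\qquad\overline{\mathsf{Funnel}}(Y)\ge(\log\log q)/c.$$

Since Theorem 1 tolerates lengths that are only roughly balanced, we can compose $Y$ with itself without padding it.

*Proof of Theorem 3.* Let $W^{\otimes a}$ denote $W$ repeated $a$ times. For $a\ge1$,

$$\overline{\mathsf{Alt}}(W^{\otimes a})\le\overline{\mathsf{Alt}}(W)+1\qquad\text{and}\qquad\overline{\mathsf{Funnel}}(W^{\otimes a})\ge\overline{\mathsf{Funnel}}(W).\tag{3}$$

The first inequality holds because each junction between copies adds at most one switch at each of at most $|W|$ nodes. The second holds because visibility within a copy does not depend on the other copies.

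Let $q=n^{1/R}$. Then $\log q=(\log n)/R$ is a power of two and is at least $K$, so Theorem 11 applies if $K$ is large enough. Let $\mu_j$ be the number of accesses to $j$ in $Y$. Define $Z_i$ over $[q^i]$ by

$$Z_1=Y,\qquad Z_{i+1}=Y^{\otimes|Z_i|}\big(Z_i^{\otimes\mu_1},\dots,Z_i^{\otimes\mu_q}\big),$$

where the keys of the $j$th argument are shifted by $(j-1)q^i$. This composition has length $\mu|Z_i|$, and it has $\ell M\le q\cdot(c\mu/q)|Z_i|=c|Z_{i+1}|$. By Theorem 1 and (3),

$$\begin{aligned}
\overline{\mathsf{Alt}}(Z_{i+1})&\le(c+1)+\big(\overline{\mathsf{Alt}}(Z_i)+1\big)+2+6c,\\
\overline{\mathsf{Funnel}}(Z_{i+1})&\ge(\log\log q)/c+\overline{\mathsf{Funnel}}(Z_i).
\end{aligned}$$

Hence $Z=Z_R$ is a sequence over $[n]$ of length $\mu^R\le n^c$, with $\overline{\mathsf{Alt}}(Z)\le(7c+4)R$ and $\overline{\mathsf{Funnel}}(Z)\ge\frac Rc\log\frac{\log n}{R}$. ∎

## 5 Superadditivity of the Funnel Bound

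The idea of dividing a funnel into an internal and an external part is from [JLWY24].

*Proof of Theorem 1(b).* Fix a time $t$, and let $j=\widetilde X_t$. Let $p$ be the last time before $t$ at which $S_j$ is accessed, or $0$ if there is none. We name the accesses of $X^{(j)}$ by their times in $X$.

- Suppose that $s$ is visible from $t$ in $X^{(j)}$. Then $s\le p$. The interval between $X_s$ and $X_t$ lies in $S_j$, so it contains no access to another block. Hence $s$ is visible from $t$ in $X$, on the same side.
- Suppose that $s$ is visible from $t$ in $\widetilde X$. Then $j$ does not occur in $\widetilde X$ at the times $s,\dots,t-1$, so $s>p$. Any key between $X_s$ and $X_t$ has its block index in the closed interval between $\widetilde X_s$ and $\widetilde X_t$. Hence $s$ is visible from $t$ in $X$, on the same side.

So the funnel string of $t$ in $X$ contains, as a subsequence, its funnel string in $X^{(j)}$ followed by its funnel string in $\widetilde X$. By Fact 5, it has at least as many switches as these two strings together. Summing over $t$ completes the proof. ∎

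## References

- **[CCS23]** P. Chalermsook, J. Chuzhoy, T. Saranurak. Pinning down the strong Wilber-1 bound for binary search trees. *Theory of Computing* 19(8):1–71, 2023.
- **[CGK+16]** P. Chalermsook, M. Goswami, L. Kozma, K. Mehlhorn, T. Saranurak. The landscape of bounds for binary search trees. arXiv:1603.04892, 2016.
- **[CHH+26]** P. Chmel, B. Haeupler, R. Hladík, M. Koucký, A. Roeyskoe, V. Rozhoň, O. Sladký, R. E. Tarjan. Splay trees are almost dynamically optimal. arXiv:2607.18498, 2026.
- **[CQW26]** Y. Cao, H. Qi, H. Wang. Wilber's funnel bound is not tight. arXiv:2611.37855, 2026.
- **[DHIP07]** E. D. Demaine, D. Harmon, J. Iacono, M. Pătraşcu. Dynamic optimality – almost. *SIAM J. Comput.* 37(1):240–251, 2007.
- **[FT98]** M. Farach, M. Thorup. String matching in Lempel–Ziv compressed strings. *Algorithmica* 20(4):388–404, 1998.
- **[GPSW26]** Y. Guo, S. Pettie, D. Skora, C. Wan. The Greedy binary search tree is non-trivially competitive. arXiv:2608.04410, 2026.
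- **[IÖ10]** J. Iacono, Ö. Özkan. Mergeable dictionaries. arXiv:1002.4248, 2010.
- **[JLWY24]** S. Jiang, V. Lecomte, O. Weinstein, S. Yingchareonthawornchai. Hardness amplification for dynamic binary search trees. ISAAC 2024. Section numbers refer to arXiv:2411.14387.
- **[Lew26]** M. Lewenstein. A 9/4 lower bound for Greedy binary search trees. arXiv:2612.00368, 2026.
- **[LW20]** V. Lecomte, O. Weinstein. Settling the relationship between Wilber's bounds for dynamic optimality. ESA 2020.
- **[SK23]** Y. Sadeh, H. Kaplan. Dynamic binary search trees: Improved lower bounds for the Greedy-Future algorithm. STACS 2023.
- **[ST85]** D. D. Sleator, R. E. Tarjan. Self-adjusting binary search trees. *J. ACM* 32(3):652–686, 1985.
- **[Wil89]** R. Wilber. Lower bounds for accessing binary search trees with rotations. *SIAM J. Comput.* 18(1):56–67, 1989.

## Appendix A: Proof of Theorem 2

We first bound the Alternation bound from above by a potential. We then build a sequence on which this bound is nearly tight, and whose potential drops sharply when certain pairs of adjacent keys are merged.

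Place the times $1,\dots,m$ at unit distances on a circle of length $m$. A nonempty set $A$ of times cuts the circle into $|A|$ arcs. Let $\varphi(A)$ be the sum of the logarithms of their lengths. For a sequence $Y$ of length $m$, let

$$\Phi(Y)=\sum_{x\text{ accessed by }Y}\varphi(\{t:Y_t=x\}).$$

This is a circular version of the gap potential used to analyze merging in [FT98]. The next proof follows that analysis, as presented in [IÖ10, Section 2].

**Lemma 12.** $\mathsf{Alt}^{\mathrm{leaf}}(Y)\le\Phi(Y)$.

*Proof.* Fix a reference tree and an internal node. Let $A$ and $B$ be the sets of times at which its two subtrees are accessed. Among the arcs of $A\cup B$, let $g_1,\dots,g_s$ be the lengths, in circular order, of those with one end in $A$ and the other in $B$. The node has at most $s$ switches.

Every other arc of $A\cup B$ is also an arc of $A$ or of $B$. Besides these, $A$ and $B$ have $s$ arcs in total, one spanning each maximal run of the other set. The $i$th of them has length at least $g_i+g_{i+1}\ge2\sqrt{g_ig_{i+1}}$, with indices modulo $s$. Taking logarithms and summing gives

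$$\varphi(A)+\varphi(B)-\varphi(A\cup B)\ge s.$$

Summed over all internal nodes, the left side telescopes to $\Phi(Y)-\varphi([m])=\Phi(Y)$. ∎

The construction below is a variant of the bit-reversal sequence [Wil89]. Sequences that alternate at every node of a tree were also used in [SK23], and recursive substitution at selected leaves in [SK23, Lew26].

*Proof of Theorem 2.* Fix an integer $k\ge2$, and let $N=2^k$, $d=N/2$ and $m=N^d$. Then $k=\Theta(\log\log m)$.

**The tree.** A *gadget* is a complete binary tree with $N$ leaves, and its two middle leaves are its *twins*. Let $\mathcal T_0$ be a single leaf. Obtain $\mathcal T_{i+1}$ from a gadget by replacing each leaf other than the twins with a copy of $\mathcal T_i$. The keys are the leaves of $\mathcal T=\mathcal T_d$, ordered from left to right.

**The sequence.** Send tokens $1,\dots,m$ down from the root, each internal node passing its tokens alternately to its two children. In each gadget, choose the initial directions so that the first token to enter reaches the left twin and the second reaches the right twin. This is possible because the two paths share only the root of the gadget. Let $U_t$ be the leaf reached by token $t$.

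A node of depth $h\le kd$ receives exactly the tokens of one residue class modulo $2^h$. So every leaf is accessed, $\mathcal T$ has fewer than $m$ internal nodes, and $\Phi(U)=\sum_t\mathrm{depth}(U_t)$. An internal node that receives $a$ tokens has $a-1$ switches. Therefore

$$\mathsf{Alt}^{\mathrm{leaf}}_{\mathcal T}(U)\ge\Phi(U)-m.\tag{4}$$

**Merging the twins.** Obtain $V$ from $U$ by merging each pair of twins, which are adjacent keys, into one key. Consider a pair at depth $h$. Before the merge, all arcs of either twin have length $2^h$. After it, the arcs alternate between the lengths $2^{h-k}$ and $2^h-2^{h-k}$. So $\Phi$ drops by at least $k/2$ per access to a twin.

The leaves that are not twins receive one token each, and there are $(N-2)^d=m(1-2/N)^{N/2}\le m/2$ of them. Hence at least $m/2$ accesses go to twins, and Lemma 12 gives

$$\mathsf{Alt}^{\mathrm{leaf}}(V)\le\Phi(V)\le\Phi(U)-km/4.\tag{5}$$

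**The composition.** Give each internal node of $\mathcal T$ a new key lying between its two subtrees, so that $\mathcal T$ becomes a BST as in Definition 6. Let $X$ be $U$ followed by the new keys in increasing order, so that $m\le|X|<2m$. Form one block for each pair of twins and one for each other leaf, and put each new key in the block of the leaf just before it. We estimate the three terms in turn.

- By Fact 5 and (4), $\mathsf{Alt}(X)\ge\Phi(U)-m$.
- The template $\widetilde X$ is $V$ followed by a nondecreasing sequence of keys of $V$. This suffix adds at most two switches at each of the fewer than $m$ internal nodes of any reference tree. By (5), $\mathsf{Alt}^{\mathrm{leaf}}(\widetilde X)\le\Phi(U)-km/4+2m$.
- Each block has at most four keys, so its reference trees have at most three internal nodes. Thus $\sum_j\mathsf{Alt}^{\mathrm{leaf}}(X^{(j)})\le3|X|\le6m$.

Together, these give

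$$\mathsf{Alt}(X)\ge\mathsf{Alt}^{\mathrm{leaf}}(\widetilde X)+\sum_j\mathsf{Alt}^{\mathrm{leaf}}(X^{(j)})+\Big(\frac k4-9\Big)m.$$

For large $k$, the last term is $\Omega(|X|\log\log|X|)$. Since $\mathsf{Alt}\le\mathsf{Alt}^{\mathrm{leaf}}$ by Remark 10, the theorem follows, both for $\mathsf{Alt}$ and for $\mathsf{Alt}^{\mathrm{leaf}}$. ∎
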